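# A short proof that 0/1-polytopes are products of indecomposable polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higashitani, Padrol and Sanyal proved that every 0/1-polytope is, in a unique way, a Cartesian product of Minkowski indecomposable 0/1-polytopes. Their proof rests on Shephard's description of Minkowski summands by edge lengths and 2-faces. We give a direct proof that uses neither edges nor 2-faces. Every summand of a 0/1-polytope is a translate of a coordinatewise rescaling of it. The scaling vectors that occur form a compact convex set, in which each vector $a$ is the midpoint of $a^2$ and $2a-a^2$. The extreme ones are therefore 0/1-vectors, and these are exactly the product decompositions.

## 1. Introduction

All polytopes are convex and nonempty. A *0/1-polytope* is a polytope with vertices in $\{0,1\}^n$. A polytope is *proper* if it is not a point. Two polytopes are *homothetic* if they differ by a translation and a positive dilation.

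A polytope $Q$ is a *summand* of $P$ if $P=Q+R$ for some polytope $R$, where $+$ is Minkowski addition. We call $P$ *indecomposable* if every summand of $P$ is a translate of $tP$ for some $t\in[0,1]$. By the cancellation law (F1) below, this agrees with the definition in [HPS], which asks that one of $Q,R$ be homothetic to $P$ whenever $P=Q+R$.

A coordinate that is constant on $P$ contributes only a one-point factor. We delete such coordinates, and we regard a point as the empty product.

**Theorem 1** (Higashitani, Padrol and Sanyal). *Let $P\subset\mathbb R^n$, $n\ge1$, be a 0/1-polytope on which no coordinate is constant. There is a partition $[n]=B_1\sqcup\dots\sqcup B_k$ such that the projections $P_j$ of $P$ to the coordinate subspaces $\mathbb R^{B_j}\subseteq\mathbb R^n$ have the following properties.*

**(a)** *Each $P_j$ is a proper indecomposable 0/1-polytope, and $P=P_1\times\dots\times P_k$, that is, $P=P_1+\dots+P_k$.*

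**(b)** *The summands of $P$ are exactly the translates of the polytopes $t_1P_1+\dots+t_kP_k$ with $t\in[0,1]^k$. The summand determines $t$.*

**(c)** *If $P=Q_1+\dots+Q_m$ with the $Q_l$ proper, indecomposable and pairwise non-homothetic, then $m=k$ and, after reordering, each $Q_j$ is a translate of $P_j$. In particular, the decomposition of $P$ as a Cartesian product of proper indecomposable polytopes is unique up to order.*

Parts (a) and (c) give the main theorem of [HPS] (Theorem 1.1 there), together with the uniqueness of the Minkowski decomposition stated in its abstract. Homothetic summands have to be merged in (c), since $Q=\frac12Q+\frac12Q$ for every polytope $Q$. Part (b) recovers the fact that the summands are parametrized by a cube [HPS, Theorem 3.2].

### Previous work

The case of matroid polytopes goes back to Nguyen [N]; see also [LPP, PP]. To my knowledge, the only previous proof of the general theorem is that of [HPS], which builds on the edge dependencies of Padrol and Poullot [PP]. It has four steps.

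1. A summand is encoded by one scaling factor for each edge of $P$. By a theorem of Shephard [Sh], a vector of factors in $[0,1]$ comes from a summand if and only if it satisfies a closing condition around every 2-face.
2. The 2-faces of a 0/1-polytope are triangles and parallelograms.
3. These 2-faces generate an equivalence relation on the edges. The existence direction of Shephard's theorem gives one summand for each class, and an edge-dependency criterion shows that it is indecomposable.
4. Summing along paths in the graph of $P$ shows that these summands are lattice polytopes. They therefore lie in orthogonal coordinate subspaces.

### What is new

The contribution of this note is the proof in Section 2, which uses none of these four steps. It encodes a summand by one number for each coordinate, and the only faces it mentions are vertices. It relies on two textbook facts about nonempty compact convex sets in $\mathbb R^n$ (see [Sc, Chapter 1]).

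**(F1) Cancellation.** If $A+C\subseteq B+C$, then $A\subseteq B$. Indeed, the maximum of a linear function is additive under Minkowski addition, so no linear function has a larger maximum on $A$ than on $B$.

**(F2) Minkowski's theorem.** A compact convex set is the convex hull of its extreme points.

Section 3 shows that (F2) can be avoided too. It also extends the theorem to a class of polytopes whose 2-faces can be arbitrary polygons.

The device of writing $a$ as the midpoint of $a^2$ and $2a-a^2$ is borrowed from operator algebras. It is a standard way to prove Kadison's result [K] that the extreme points of the positive part of the unit ball of a $C^*$-algebra are projections. Lemma 3 is also close in spirit to the von Neumann–Jewett variant of the Stone–Weierstrass theorem [J]. Neither result is used here.

## 2. The proof

We multiply vectors coordinatewise: $ax=(a_1x_1,\dots,a_nx_n)$ and $aP=\{ax:x\in P\}$. We write $\mathbf 1$ for the all-ones vector. For a polytope $P\subset\mathbb R^n$, put

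$$
M(P)=\{\,a\in[0,1]^n \;:\; ax+(\mathbf 1-a)y\in P\ \text{ for all }x,y\in P\,\}.
$$

If $a$ is the indicator vector of $J\subseteq[n]$, then $ax+(\mathbf 1-a)y$ takes its coordinates in $J$ from $x$ and its other coordinates from $y$. Hence:

$(*)$ *The indicator vector of $J$ lies in $M(P)$ if and only if $P$ is the product of its projections to $\mathbb R^J$ and $\mathbb R^{[n]\setminus J}$.*

**Lemma 2.** *Let $P$ be a 0/1-polytope on which no coordinate is constant. Every summand of $P$ is a translate of $aP$ for some $a\in M(P)$.*

*Proof.* Let $P=Q+R$. Translate $Q$ and $R$ by opposite vectors so that every coordinate has minimum $0$ on $Q$. Minima and maxima add, and the $i$-th coordinate has range $[0,1]$ on $P$. So it has range $[0,a_i]$ on $Q$ and range $[0,1-a_i]$ on $R$, for some $a_i\in[0,1]$.

Write a vertex $v$ of $P$ as $v=q+r$ with $q\in Q$ and $r\in R$. If $v_i=0$, then $q_i=r_i=0$. If $v_i=1$, then $q_i=a_i$ and $r_i=1-a_i$. Thus $q=av$ and $r=(\mathbf 1-a)v$. Taking convex hulls gives $aP\subseteq Q$ and $(\mathbf 1-a)P\subseteq R$. Since $Q+R=P$, this shows that $a\in M(P)$. Finally,

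$$
Q+R=P\subseteq aP+(\mathbf 1-a)P\subseteq aP+R,
$$

so $Q\subseteq aP$ by (F1). Hence $Q=aP$. $\square$

**Lemma 3.** *For every polytope $P$, the set $M(P)$ is the convex hull of the 0/1-vectors it contains.*

*Proof.* For fixed $x$ and $y$, the map $a\mapsto ax+(\mathbf 1-a)y$ is affine. So $M(P)$ is compact and convex.

Let $a\in M(P)$ and $x,y\in P$. Then $z=ax+(\mathbf 1-a)y$ lies in $P$, and therefore so do

$$
\begin{aligned}
az+(\mathbf 1-a)y&=a^2x+(\mathbf 1-a^2)y,\\
ax+(\mathbf 1-a)z&=(2a-a^2)x+\bigl(\mathbf 1-(2a-a^2)\bigr)y.
\end{aligned}
$$

Thus the vectors $a^2$ and $2a-a^2$, which lie in $[0,1]^n$, belong to $M(P)$. Their midpoint is $a$. If $a$ is an extreme point of $M(P)$, it follows that $a=a^2$, that is, $a\in\{0,1\}^n$. Now apply (F2). $\square$

**Proof of Theorem 1.** Choose a partition $[n]=B_1\sqcup\dots\sqcup B_k$ into as many nonempty blocks as possible such that $P$ is the product of its projections $P_j\subset\mathbb R^{B_j}$. The partition with one block qualifies, so such a choice exists.

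(a) Each $P_j$ is a 0/1-polytope in $\mathbb R^{B_j}$ with no constant coordinate, so it is proper. By $(*)$ and the maximality of $k$, the only 0/1-vectors in $M(P_j)\subseteq[0,1]^{B_j}$ are $0$ and $\mathbf 1$. By Lemma 3, every vector in $M(P_j)$ is a multiple of $\mathbf 1$. By Lemma 2, $P_j$ is indecomposable.

(b) By Lemma 2, a summand of $P$ is a translate of $aP$ with $a\in M(P)$. Projecting to $\mathbb R^{B_j}$ shows that the restriction of $a$ to $B_j$ lies in $M(P_j)$. So $a$ has a constant value $t_j$ on $B_j$, and $aP=\sum_j t_jP_j$. The number $t_j$ is the width (maximum minus minimum) of the summand in any coordinate $i\in B_j$, so the summand determines it. Conversely, $\sum_j t_jP_j+\sum_j(1-t_j)P_j=P$ for all $t\in[0,1]^k$.

(c) By (b), each $Q_l$ is a translate of $\sum_j t_{lj}P_j$. Widths add, so every column of the matrix $(t_{lj})$ sums to $1$. No row is zero, because each $Q_l$ is proper. If $t_{lj}>0$, then $t_{lj}P_j$ is a summand of the indecomposable polytope $Q_l$ and is not a point, so $Q_l$ is homothetic to $P_j$. The $P_j$ are pairwise non-homothetic, and so are the $Q_l$. Hence each row and each column has exactly one nonzero entry, and $(t_{lj})$ is a permutation matrix.

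The proper factors of any Cartesian product lie in linearly independent subspaces, so they are pairwise non-homothetic. This gives the last assertion. The partition is also unique, since $B_j$ is the set of coordinates that are not constant on $P_j$. $\square$

## 3. Two complements

The proof above is complete and does not depend on this section.

### Avoiding Minkowski's theorem

We used Lemma 3 only through the following consequence: if $M(P)$ contains a vector $a$ with $a_i>a_j$, then it contains a 0/1-vector with the same property.

To prove this without (F2), let $b$ maximize $b_i-b_j$ over $M(P)$. Since $b$ is the midpoint of $b^2$ and $2b-b^2$, both of which lie in $M(P)$, the vector $b^2$ is also a maximizer. So are $b^4,b^8,\dots$ and their limit, which is a 0/1-vector.

### Replacing the segment $[0,1]$

The argument needs only that the segment $[0,1]$ is indecomposable and that $0$ and $1$ are its vertices. It therefore proves a more general statement.

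**Theorem 4.** *Let $K_i\subset\mathbb R^{d_i}$, $i\in[n]$, be proper indecomposable polytopes. Let $P$ be the convex hull of a set of vertices of $K_1\times\dots\times K_n$, and suppose that the $i$-th projection $\pi_i$ maps $P$ onto $K_i$ for every $i$. Then there is a partition $[n]=B_1\sqcup\dots\sqcup B_k$ such that the projections $P_j$ of $P$ to $\prod_{i\in B_j}\mathbb R^{d_i}$ are proper and indecomposable, $P=P_1\times\dots\times P_k$, and parts (b) and (c) of Theorem 1 hold.*

*Proof.* Write $x_i=\pi_i(x)$, let $a\in[0,1]^n$ act by $ax=(a_1x_1,\dots,a_nx_n)$, and define $M(P)$ as before. Statement $(*)$ and Lemma 3 hold with the same proofs.

For Lemma 2, let $P=Q+R$. Then $K_i=\pi_iQ+\pi_iR$. By the indecomposability of $K_i$ and (F1), we can translate $Q$ and $R$ by opposite vectors so that $\pi_iQ=a_iK_i$ and $\pi_iR=(1-a_i)K_i$ for all $i$, where $a_i\in[0,1]$.

Let $v=q+r$ be a vertex of $P$, with $q\in Q$ and $r\in R$. Then $q_i=a_iu$ and $r_i=(1-a_i)w$ for some $u,w\in K_i$. Since $v_i=a_iu+(1-a_i)w$ is a vertex of $K_i$, we have $u=v_i$ if $a_i>0$, and $w=v_i$ if $a_i<1$. So $q=av$ and $r=(\mathbf 1-a)v$, and the proof of Lemma 2 ends as before.

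The proof of Theorem 1 now applies. In it, the width in coordinate $i$ is to be measured by a fixed linear function on $\mathbb R^{d_i}$ that has width $1$ on $K_i$. $\square$

Theorem 1 is the case $K_i=[0,1]$. Since the $K_i$ may be pyramids over arbitrary polygons, the 2-faces in Theorem 4 need not be triangles or parallelograms. The method of [HPS, PP] generalizes in a different direction: it shows that the summands form a cube for every polytope whose 2-faces are triangles or parallelograms. We do not reprove that statement.
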